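\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem*{claim}{Claim}
\newcommand{\bb}{\mathfrak b}
\newcommand{\dd}{\mathfrak d}
\newcommand{\cS}{\mathcal S}
\newcommand{\cR}{\mathcal R}
\newcommand{\cC}{\mathcal C}
\newcommand{\cP}{\mathcal P}

\title{Characterizing $k$-dominating graphs and digraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A graph or digraph is $k$-dominating if it has an integer vertex labelling under which every function $\omega\to\omega$ is eventually majorized by the pointwise maximum of the labels along some $k$ rays. For every $k$ we characterize these digraphs by the subdigraphs they must contain; the undirected case $k=1$ is a theorem of Diestel, Shelah and Stepr\=ans. We also characterize domination on a set of times that is positive for a given ideal, which extends the bounded graph theorem of Diestel and Leader to arbitrary ideals and to digraphs.
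\end{abstract}

\maketitle

\section{Introduction}

For $f,g\colon\omega\to\omega$ put $[f\le g]=\{n: f(n)\le g(n)\}$, and write $f\le^* g$ if this set is cofinite. A family of functions is \emph{dominating} if for each $f$ it has a member $g$ with $[f\le g]$ cofinite, and \emph{unbounded} if for each $f$ it has a member $g$ with $[f\le g]$ infinite. The least sizes of such families are the uncountable cardinals $\dd$ and $\bb$, respectively.

Many notions lie between these two. Write $A\subset^*B$ if $A\setminus B$ is finite. A \emph{semifilter} is a non-empty family $\cS$ of infinite subsets of $\omega$ such that $A\in\cS$ and $A\subset^*B$ imply $B\in\cS$. Call a family of functions \emph{$(k,\cS)$-dominating} if for each $f$ it has members $g_1,\dots,g_k$, not necessarily distinct, with
\[ [f\le g_1]\cup\dots\cup[f\le g_k]\in\cS .\]
When $\cS$ consists of the cofinite sets we say \emph{$k$-dominating}; this notion is due to Blass (see \cite[\S3]{T}). The least size $\dd_\cS$ of a $(1,\cS)$-dominating family satisfies $\bb\le\dd_\cS\le\dd$.

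A graph is said to have one of these properties if, for some labelling of its vertices by natural numbers, the family of label sequences along its rays has it. Proving a conjecture of Halin (see \cite{H}), Diestel and Leader \cite{DL} characterized the unbounded graphs by four topological subgraphs; they studied related games in \cite{DL2}. Diestel, Shelah and Stepr\=ans \cite{DSS} showed that the dominating graphs are those containing a uniform subdivision of the tree $T_\omega$, or $\bb$ disjoint subdivisions of $T_\omega$, or $\dd$ disjoint rays.

In this paper we characterize the $k$-dominating graphs and digraphs for all $k$. The classes grow strictly with $k$, and from $k=2$ on the cardinal $\bb$ plays no part in the answer. We likewise characterize the $(k,\cS)$-dominating digraphs whenever $\cS$ is comeagre or a coideal; the theorem of \cite{DL} is a special case and is not used in the proof. Finally, we determine the digraphs that are $(1,\cS)$-dominating for some meagre $\cS$. For forests this shows that the conclusion of \cite{DSS} already follows from $(1,\cS)$-domination precisely when $\cS$ is meagre.

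The main new step is a description of all the rays in a digraph that lacks certain `elastic' subdigraphs (Lemmas \ref{tame}--\ref{finite}). Several other ingredients are borrowed. Bundles and fans come from Halin's conjecture. Lemmas \ref{tree}, \ref{smalld} and the first part of Lemma~\ref{smallb} are arguments of \cite{DSS}, which carry over to digraphs without a new idea, and Lemma~\ref{closure} removes a hypothesis from \cite[Lemma 3.4]{DSS}. The removal process in Lemma~\ref{tame} follows the pattern of Kechris's theorem on superperfect trees \cite{K}, and the two constructions in Proposition~\ref{elastic} adapt familiar ones for such trees. For compactness arguments with sequences that may take the value $\infty$, compare \cite[\S2.2]{TZ}.

\medskip

Throughout, $G$ is a digraph with vertex set $V$, and a \emph{labelling} is a map $L\colon V\to\omega$. A graph is treated as a digraph having each edge in both directions. Paths and rays are directed, and are injective sequences indexed by \emph{times} $0,1,\dots$. The \emph{length} $|p|$ of a finite path $p$ is its number of edges, and $p[a,b]$ is its segment from time $a$ to time $b$. `Increasing' is meant in the weak sense, $\max\emptyset=0$, and $A-d=\{n\in\omega:n+d\in A\}$.

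Let $T_\omega$ be the rooted tree, directed away from its root, in which all out-degrees are $\aleph_0$. Its vertices are the \emph{branch vertices} of any of its subdivisions. A subdivision is \emph{uniform} if the subdivided edges leaving any one branch vertex have equal lengths.

Let $x\neq y$. A \emph{bundle} from $x$ to $y$ is a union of $\aleph_0$ paths from $x$ to $y$, each of length at least~2, that are disjoint apart from $x$ and $y$. It is \emph{uniform} if these paths have a common length, and \emph{elastic} if their lengths are all different. A \emph{fan} from $x$ to $y$ consists of a \emph{reverse ray} $\dots\to r_2\to r_1\to r_0=y$ not containing $x$, together with infinitely many paths from $x$ to it, the \emph{spokes}. The spokes are disjoint apart from $x$ and meet the reverse ray only in their last vertices. Every fan counts as elastic. Bundles and fans are \emph{links}, and the \emph{interior} of a link consists of its vertices other than $x$ and $y$.

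A \emph{chain} arises from a ray by replacing any number of its edges $xy$ with links from $x$ to $y$, whose interiors are disjoint from the ray and from each other. It is \emph{uniform} if all its links are uniform bundles. The \emph{pattern} of a uniform chain is the set of times at which a ray from its first vertex is in the interior of a bundle; this does not depend on the ray. A chain is \emph{elastic} if it has infinitely many links and all of them are elastic. An \emph{elastic prototype} is an elastic chain or a subdivision of $T_\omega$. A graph contains one of these digraphs exactly when it contains the underlying undirected graph.

We give the power set of $\omega$ the topology of $2^\omega$, and use the following theorem of Talagrand \cite{Ta} (see \cite[Theorem 2]{Z}).
\begin{itemize}
\item[(T)] A semifilter is meagre if and only if $\omega$ has a partition into finite intervals such that each member of the semifilter meets all but finitely many of them.
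\end{itemize}
A semifilter $\cS$ is a \emph{coideal} if $A\cup B\in\cS$ implies $A\in\cS$ or $B\in\cS$. By (T), no coideal is meagre. If $\cS$ is comeagre, then (T) applied to $\{A:\omega\setminus A\notin\cS\}$ yields a partition such that every set containing infinitely many of its intervals is in $\cS$. Given $f$, any unbounded family of increasing functions has a member that exceeds $f$ throughout infinitely many of these intervals. So such a family is $(1,\cS)$-dominating, and $\dd_\cS=\bb$.

\section{Examples of $k$-dominating digraphs}

All our domination properties pass from a subdigraph to the whole digraph. This section supplies the subdigraphs that will appear in the characterizations, starting with those essentially known.

\begin{proposition}\label{old}
A union of $\dd_\cS$ disjoint rays is $(1,\cS)$-dominating. A uniform subdivision of $T_\omega$ is dominating, and so is a union of $\bb$ disjoint subdivisions of $T_\omega$.
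\end{proposition}

\begin{proof}
For the first assertion, write the members of a $(1,\cS)$-dominating family along the rays. For undirected trees the other two are \cite[Propositions 2.2 and 2.3]{DSS}. They remain true for directed trees: every ray in a rooted tree has a tail leading away from the root, and if $f$ is increasing then $f\le^*L\circ R$ is inherited by the tails of $R$.
\end{proof}

In a uniform chain a ray can pick up large labels, but only at fixed times. Several chains may complement each other.

\begin{proposition}\label{patterns}
If $G$ contains $k$ uniform chains, not necessarily disjoint or distinct, whose patterns have their union in $\cS$, then $G$ is $(k,\cS)$-dominating.
\end{proposition}

\begin{proof}
Label the countable union of the chains injectively, and let $f$ be given. In each bundle, all but finitely many of the paths have inner labels exceeding the finitely many values of $f$ at the relevant times. So each chain has a ray $R$ for which $[f\le L\circ R]$ contains its pattern.
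\end{proof}

For example, let $C_k$ be the uniform chain with pattern $\{n:n\equiv1 \bmod (k+1)\}$. Starting at distances $0,\dots,k$ from its first vertex, we find $k+1$ uniform chains in $C_k$ whose patterns have cofinite union. Thus $C_k$ is $(k+1)$-dominating.

It is not $k$-dominating, even as an undirected graph. Call the set of vertices at distance $n$ from the first vertex the $n$th level. Of any two consecutive levels at least one is a singleton, and a ray cannot pass a singleton twice. So each ray $R$ has an integer $d$ such that $R(n)$ is in level $n+d$ for all large $n$. Given $L$, let $f(n)$ exceed the labels of the singleton levels up to level $2n$. Then each set $[f\le L\circ R]$ is almost contained in one residue class modulo $k+1$, and no $k$ of them have cofinite union.

In an elastic prototype, a ray can keep its labels large for as long as we wish, at the price of a delay afterwards. A second ray can cover the delays, and a non-meagre semifilter has members that miss them.

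\begin{proposition}\label{elastic}
Every elastic prototype is $2$-dominating, and is $(1,\cS)$-dominating for every non-meagre semifilter $\cS$.
\end{proposition}

\begin{proof}
Let $L$ be injective and let $f$ be increasing. Call a path from the root or first vertex \emph{ready} if it ends in a branch vertex of the tree, or in the first vertex of a link of the chain. For each $N$, every ready path $p$ has a ready proper extension $p'=e(p,N)$ with
\[ |p'|>N\qquad\text{and}\qquad L(p'(n))\ge f(N)\quad\text{for }|p|<n\le N .\]
Indeed, only finitely many vertices have labels below $f(N)$. In a tree we enter a branch containing none of them, in a bundle we take a sufficiently long path, and in a fan we take a spoke ending sufficiently far out on the reverse ray. We then continue until the path is ready and long enough.

Choose ready paths $p_0,p_1$ with $|p_0|<|p_1|$, and let $p_{i+2}=e(p_i,|p_{i+1}|)$. The paths with even indices form one ray and those with odd indices another. Each $n>|p_0|$ satisfies $|p_i|<n\le|p_{i+1}|$ for some $i$, and then $L(p_{i+2}(n))\ge f(n)$. This proves the first assertion.

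For the second, define finite sets $\cP_0=\{p_0\}$ and $\cP_{n+1}=\cP_n\cup\{e(p,n):p\in\cP_n\}$. Let $h(n)>n$ be the greatest length of a path in $\cP_{n+1}$. The sets that meet all but finitely many of the intervals $(n,h(n)]$ form a meagre family. Hence there are $A\in\cS$ and $n_0<n_1<\dots$ such that $A$ misses every $(n_i,h(n_i)]$. Put $q_0=p_0$ and $q_{i+1}=e(q_i,n_i)$. Inductively $q_i\in\cP_{n_i}$, so $|q_{i+1}|\le h(n_i)$. If $n\in A$ and $|q_i|<n\le|q_{i+1}|$, it follows that $n\le n_i$, and so $L(q_{i+1}(n))\ge f(n)$. Thus $R=\bigcup q_i$ satisfies $A\subset^*[f\le L\circ R]$.
\end{proof}

With $\bb$ prototypes to choose from, a single ray can make the delays negligible.

\begin{proposition}\label{density}
A union of $\bb$ disjoint elastic prototypes is $(1,\mathcal D)$-dominating, where $\mathcal D$ is the filter of sets of asymptotic density~$1$.
\end{proposition}

\begin{proof}
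By Proposition~\ref{old} we may assume that the prototypes are chains. Let $\{g_\xi:\xi<\bb\}$ be an unbounded family of increasing functions. In each link of the $\xi$th chain, from $x$ to $y$ say, choose $x$--$y$ paths $P_0,P_1,\dots$ of lengths $\ell_0<\ell_1<\dots$ with $\ell_j/\ell_{j-1}\to\infty$. Give the label $g_\xi(2\ell_{j+1})$ to the inner vertices of $P_j$ that lie on no earlier $P_i$. Give all remaining vertices the label~0. Two of these paths share only $x$ and a final segment. So for $j\ge1$, the first $\ell_j-\ell_{j-1}$ vertices of $P_j$ after $x$ all have the label $g_\xi(2\ell_{j+1})$.

Given an increasing $f$, choose $\xi$ with $[f\le g_\xi]$ infinite. In each link of the $\xi$th chain, infinitely many $j$ satisfy $g_\xi(2\ell_{j+1})\ge f(2\ell_j)$, since this holds whenever $[f\le g_\xi]$ meets $[2\ell_j,2\ell_{j+1})$.

We build a ray $R$ through this chain. Suppose it reaches the $i$th link ($i\ge1$) at time $t$, and that $c$ edges lie between this link and the next. Cross the link along $P_j$, where $j\ge1$ is as above and so large that
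\[ \ell_j\ge t\qquad\text{and}\qquad t+1+\ell_{j-1}+c\le(\ell_j-\ell_{j-1})/i .\]
Put $s_i=t+\ell_j-\ell_{j-1}\le2\ell_j$. Then $L(R(n))\ge f(n)$ for $t<n\le s_i$. As the same applies in the next link, this inequality fails for at most $t+1+\ell_{j-1}+c\le s_i/i$ times $n\le s_{i+1}$. The failures therefore have density~0.
\end{proof}

\section{A characterization of $k$-dominating digraphs}

The examples of Section~2 account for all $k$-dominating digraphs.

\begin{theorem}\label{main}
A digraph is $1$-dominating if and only if it contains a uniform subdivision of $T_\omega$, or $\bb$ disjoint subdivisions of $T_\omega$, or $\dd$ disjoint rays. For $k\ge2$, it is $k$-dominating if and only if it contains one of the following:
\begin{enumerate}
\item an elastic prototype;
\item $k$ uniform chains whose patterns have cofinite union;
\item $\dd$ disjoint rays.
\end{enumerate}
\end{theorem}

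Here and below, the $k$ chains need not be disjoint or distinct. The assertion for $k\ge2$ is an instance of the next theorem.

\begin{theorem}\label{general}
Let $G$ be a digraph, $\cS$ a semifilter and $k\ge1$, with $k\ge2$ if $\cS$ is meagre. Assume at least one of the following:
\begin{itemize}
\item[(i)] $\dd_\cS=\bb$, or $G$ does not contain $\bb$ disjoint rays;
\item[(ii)] $\cS$ is a coideal;
\item[(iii)] $\cS$ is an $F_\sigma$ set, and $A-1\in\cS$ for all $A\in\cS$;
\item[(iv)] $G$ contains no uniform chain with infinite pattern.
\end{itemize}
Then $G$ is $(k,\cS)$-dominating if and only if it contains one of the following:
\begin{enumerate}
\item an elastic prototype;
\item $k$ uniform chains whose patterns have their union in $\cS$;
\item $\dd_\cS$ disjoint rays.
\end{enumerate}
\end{theorem}

Assumption (i) covers all countable digraphs and all comeagre semifilters, and it always holds if $\bb=\dd$. Assumption (ii) covers every free ultrafilter, for which the theorem says when the rays of $G$ can be made cofinal in the corresponding ultrapower of $\omega$. Assumption (iii) covers the cofinite sets, the sets with bounded gaps, and the sets of positive lower density.

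For $k=1$ and meagre $\cS$ we do not give a separate list for each $\cS$, but we do give the list for all of them taken together. For a labelling $L$ and a ray $R$, put $M_R(n)=\max_{i\le n}L(R(i))$.

\begin{theorem}\label{meagre}
The following are equivalent for every digraph $G$:
\begin{itemize}
\item[(a)] $G$ is $(1,\cS)$-dominating for some meagre semifilter $\cS$;
\item[(b)] for some labelling of $G$, the functions $M_R$ form a dominating family;
\item[(c)] $G$ contains a uniform subdivision of $T_\omega$, or a uniform chain with infinite pattern, or $\bb$ disjoint elastic prototypes, or $\dd$ disjoint rays.
\end{itemize}
\end{theorem}

We prove eight lemmas first, and the three theorems after them. The first five lemmas provide the reduction to few vertices and the tools for $k=1$.

Two elementary selections will recur. An infinite sequence of paths of equal length has an infinite subsequence that is \emph{canonical}: at each time, its paths either all have the same vertex (the time is \emph{constant}) or have pairwise different vertices. Infinitely many of them are then pairwise disjoint on the non-constant times. Also, countably many bundles can be \emph{thinned} to bundles with disjoint interiors, by choosing one path at a time and returning to each bundle infinitely often.

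\begin{lemma}\label{tree}
Let $\emptyset\ne X\subset V$. Suppose that for each $x\in X$ and each finite $Z\subset V\setminus\{x\}$ there is a path in $G-Z$ from $x$ to $X\setminus\{x\}$. Then $G$ contains a subdivision of $T_\omega$. If the length of the path can be chosen to depend only on $x$, then $G$ contains a uniform one.
\end{lemma}

\begin{proof}
Begin with one branch vertex in $X$. At each of $\omega$ steps, attach to some branch vertex $x$ a path to $X\setminus\{x\}$ that avoids all other vertices used so far, and declare its end a branch vertex. Attend to each branch vertex infinitely often.
\end{proof}

\begin{lemma}\label{closure}
Let $L$ be a labelling, $U\subset V$ and $\lambda=|U|+\aleph_0$. There is a set $W\subset V$ with $|W|\le\lambda$ such that, for every ray $R$ meeting $U$ infinitely often, some ray $R'$ in $G[W]$ satisfies $L\circ R'=L\circ R$.
\end{lemma}

\begin{proof}
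Let $x\in V\cup\{*\}$ and $y\in V$, and let $s$ be a non-empty finite sequence of labels. A \emph{connection of type} $(x,y,s)$ is a path with label sequence $s$ whose last vertex sends an edge to $y$ and, unless $x=*$, whose first vertex receives an edge from $x$. For each type fix a maximal family of disjoint connections, and call the type \emph{small} if this family has at most $\lambda$ members. The type is \emph{over} a set $Y$ if $x\in Y\cup\{*\}$ and $y\in Y$.

Closing off in $\omega$ steps, we find $Y\supset U$ with $|Y|\le\lambda$ that contains the vertices of the families of all small types over $Y$. For every other type over $Y$ choose $\aleph_0$ disjoint connections missing $Y$. Let $W$ consist of $Y$ and the vertices of these connections.

If $R$ meets $U$ infinitely often, then each maximal segment of $R$ outside $Y$ is a connection of a type over $Y$. By the maximality of our families, this type is not small. Replace these segments in turn by chosen connections of the same types, each disjoint from the previous replacements. This gives $R'$.
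\end{proof}

The vertex set of a maximal family of disjoint rays meets every ray infinitely often. Lemma~\ref{closure} therefore has the following consequence.
\begin{itemize}
\item[$(*)$] If $\kappa$ is uncountable and $G$ does not contain $\kappa$ disjoint rays, then for each labelling some subdigraph with fewer than $\kappa$ vertices has the same label sequences along rays as $G$.
\end{itemize}

\begin{lemma}\label{smalld}
Suppose that $|V|<\dd$ and $G$ contains no subdivision of $T_\omega$. Then for every labelling $L$ there is an increasing $f$ such that $f\not\le^*L\circ R$ for all rays $R$.
\end{lemma}

\begin{proof}
By Lemma~\ref{tree}, every non-empty $X\subset V$ has an element $x$ for which some finite set $Z_x\not\ni x$ meets all paths from $x$ to $X\setminus\{x\}$. Removing such elements one by one, we obtain a well-ordering $\prec$ of $V$ such that $Z_x$ meets every path from $x$ to a vertex $y\succ x$. Put $F_{x,0}=\{x\}$ and $F_{x,m+1}=\bigcup\{Z_y:y\in F_{x,m}\}$, and let $g_x(m)$ be the largest label on $F_{x,m}$. As $|V|<\dd$, some increasing $f$ exceeds each $g_x$ infinitely often.

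A ray $R$ has only finitely many vertices that are $\prec$-larger than all its subsequent vertices, since they form a descending sequence. Let $x=R(t)$ come after all of them. By induction on $m$, the ray visits $F_{x,m}$ at some time $n\ge t+m$. Whenever $g_x(m)<f(m)$, this gives $L(R(n))<f(n)$.
\end{proof}

Call a path or ray \emph{plain} if no uniform bundle in $G$ leads from one of its vertices to a later one.

\begin{lemma}\label{plain}
If $G$ contains no uniform chain with infinite pattern, then every ray has a plain tail.
\end{lemma}

\begin{proof}
Otherwise some ray $R$ has distinct vertices $x_0,y_0,x_1,y_1,\dots$, in this order, with a uniform bundle $B_i$ from $x_i$ to $y_i$ for each $i$. Suppose that infinitely many $B_i$ have infinitely many paths whose inner vertices are all off $R$. Keeping only such paths, thinning, and substituting these bundles for the corresponding segments of $R$, we obtain a forbidden chain.

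So we may assume that in every $B_i$ infinitely many paths have an inner vertex on $R$. We now build a forbidden chain in stages, starting at $x_0$. Suppose a finite part has been built, with current end $x_i$. To each bundle begun so far add one more of its paths, using only new inner vertices. Let $F$ be the set of vertices now used, and $R'$ a tail of $R$ missing $F$. Some path of $B_i$ has no inner vertex in $F$ and meets $R'$. Follow it to its first vertex on $R'$, and follow $R'$ from there to some $x_j$. Begin a new bundle from $x_j$ to $y_j$, whose paths will be taken from $B_j$. Then follow $R'$ from $y_j$ to $x_{j+1}$, the new current end.
\end{proof}

\begin{lemma}\label{smallb}
Suppose that $|V|<\bb$ and $G$ contains no uniform subdivision of $T_\omega$. Then for every labelling $L$ there is an $f$ such that $f\not\le^*L\circ R$ for all rays $R$. If $G$ also contains no uniform chain with infinite pattern, we can even have $f\not\le^*M_R$ for all $R$.
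\end{lemma}

\begin{proof}
This time Lemma~\ref{tree} yields a well-ordering $\prec$ of $V$ such that, for all $x$ and $\ell$, some finite set not containing $x$ meets every path of length $\ell$ from $x$ to a vertex $y\succ x$. Let $F_{x,m}$ be the set of all $y$ that are both the last and the $\prec$-largest vertex of some path of length $m$ from $x$. This set is finite. Otherwise we could take a canonical sequence of such paths with different ends, and the vertex at its last constant time would violate the choice of $\prec$.

Let $g_x(m)$ be the largest label on $F_{x,m}$. As $|V|<\bb$, some increasing $f$ eventually exceeds each of the functions $g_x+c$ with $x\in V$ and $c\in\omega$. Given $R$, choose $x=R(t)$ as in Lemma~\ref{smalld}. The tail from $x$ has no $\prec$-largest vertex, so $R(t+m)\in F_{x,m}$ for infinitely many $m$. For all large such $m$ we have $L(R(t+m))\le g_x(m)<f(t+m)$.

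For the second assertion, note that only finitely many plain paths of length $m$ lead from $x$ to $F_{x,m}$. Indeed, a canonical sequence of distinct such paths would have constant first and last times, and would give a uniform bundle between the vertices at two constant times. Redefine $g_x(m)$ as the largest label on any of these paths, and choose $f$ as before. By Lemma~\ref{plain} we may take $t$ so large that the tail from $R(t)$ is plain. Then $M_R(t+m)\le g_x(m)+M_R(t)<f(t+m)$ for infinitely many $m$.
\end{proof}

We turn to the structure of digraphs without elastic prototypes. Let $V\cup\{\infty\}$ be the one-point compactification of the discrete space $V$, and regard rays as points of the compact space $(V\cup\{\infty\})^\omega$. Thus a ray is close to a point $z$ if, up to some late time, it agrees with $z$ where $z(n)\in V$ and avoids a prescribed finite set where $z(n)=\infty$. Call a set of rays \emph{tame} if they have a common first vertex and no point of their closure is eventually equal to $\infty$.

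\begin{lemma}\label{tame}
If $G$ contains no elastic prototype, then its set of rays is a union of at most $|V|+\aleph_0$ tame sets.
\end{lemma}

\begin{proof}
For a set $\cR$ of rays and a finite path $p$, let $\cR[p]$ consist of the rays in $\cR$ that extend $p$. Starting with the set of all rays, remove non-empty tame sets of the form $\cR[p]$ for as long as possible, taking intersections at limit stages. No $p$ is used twice, so we are done if nothing remains.

Suppose that a non-empty set $\cR$ remains, and call the finite initial segments of its rays \emph{nodes}. Then $\cR[p]$ is not tame for any node $p$. We shall find an elastic prototype.

Call $x$ a \emph{hub above} a node $p$ if there are $a\ge|p|$ and nodes $p_0,p_1,\dots$ extending $p$ such that $p_j(a)=x$, $|p_j|=a+j+1$, and the segments $p_j[a+1,a+j+1]$ are pairwise disjoint. Every node $p$ has a hub above it. To see this, take a point $z$ in the closure of $\cR[p]$ that is eventually $\infty$, let $a$ be the last time with $z(a)\in V$, and choose the $p_j$ successively from rays close to $z$. Note also that a hub above an extension of $p$ is a hub above $p$.

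\begin{claim}
For every node $p$ and finite set $Z\subset V$ there are a node $q$ extending $p$, a time $b$ with $|p|\le b<|q|$, and an elastic link from $q(b)$ to the last vertex of $q$ that contains no $q(n)$ with $n<b$ and whose interior misses $Z$.
\end{claim}

Let us first finish the proof of the lemma from the Claim. Apply it repeatedly, always to the node last obtained. This gives a ray $R$ and elastic links $H_0,H_1,\dots$, where $H_i$ leads from a vertex $x_i$ of $R$ to a later vertex $y_i$ and avoids the part of $R$ before $x_i$, and $x_{i+1}$ does not precede $y_i$. Enumerate the vertices of each link when it is chosen, and at step $i$ let $Z$ contain the first $i$ vertices of each earlier link. Then every vertex lies in only finitely many $H_i$.

Call $i$ \emph{isolated} if $H_i$ has only finitely many vertices on $R$ and meets only finitely many $H_j$. In that case $H_i$ contains an elastic link $H_i'$ from $x_i$ to a later vertex of $R$ whose interior misses $R$. For a bundle, delete finitely many paths. For a fan, end its reverse ray at the vertex $r_d\in R$ with largest $d$, and delete finitely many spokes. If infinitely many $i$ are isolated, we can select infinitely many disjoint $H_i'$, each ending on $R$ before the next begins. With the segments of $R$ between them they form an elastic chain, a contradiction.

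So there is an $i_0$ such that no $i\ge i_0$ is isolated. Let $i\ge i_0$, and let $Z\not\ni x_i$ be finite. For some $j_0>i$, the union $W$ of all $H_j$ with $j\ge j_0$ and the tail of $R$ from $x_{j_0}$ misses $Z$. Since $i$ is not isolated and no vertex is in infinitely many links, $H_i$ has infinitely many vertices in $W$. By the shape of a bundle or fan, all but finitely many vertices of $H_i$ can be reached from $x_i$ in $H_i-Z$. From any vertex of $W$ we can reach, within $W$, some $x_j$ with $j\ge j_0$. Hence Lemma~\ref{tree} applies to $\{x_i:i\ge i_0\}$ and yields a subdivision of $T_\omega$, again a contradiction.

\medskip

We now prove the Claim. Let $X$ be the set of hubs above $p$. By Lemma~\ref{tree}, there are $x\in X$ and a finite set $Y\not\ni x$ meeting every path from $x$ to $X\setminus\{x\}$. Let $a$ and $p_0,p_1,\dots$ witness that $x$ is a hub above $p$, and extend each $p_j$ to a node $q_j$ ending in $X$. Each $q_j$ meets $Y$ after time $a$. Passing to a subsequence, we may assume that all $q_j$ visit the same vertex $v$ after time $a$, and that the paths $q_j[0,a]$ form a canonical sequence.

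For each $i$ and each finite set, all but finitely many $q_j$ avoid that set at the times $a+1,\dots,a+i+1$. We can therefore pass to a further subsequence, and define paths $P_i$ along the way, as follows. Let $D_i$ consist of $v$ and the inner vertices of $P_0,\dots,P_{i-1}$. Choose $q_i$ so that it avoids $D_i$ at those times. Let $P_i$ be its segment from $x$ to its first vertex $w_i\in D_i$ after time $a$. The paths $P_i$ have disjoint sets of inner vertices, and $|P_i|\ge i+2$.

Suppose that infinitely many $w_i$ are the same vertex $w$. The corresponding $P_i$ then contain an elastic bundle from $x$ to $w$. Let $q$ be one of the corresponding $q_i$, cut off at $w$, and let $b=a$. After deleting finitely many paths from the bundle we have what the Claim requires.

Suppose now that no vertex is $w_i$ for infinitely many $i$. Each $w_i\ne v$ is an inner vertex of exactly one earlier path. By K\"onig's lemma there are $i(0)<i(1)<\dots$ such that $w_{i(s+1)}$ is an inner vertex of $P_{i(s)}$ for every $s$. The segments of $P_{i(s)}$ from $w_{i(s+1)}$ to $w_{i(s)}$ form a reverse ray $Q$. The segments from $x$ to $w_{i(s+1)}$ are infinitely many paths from $x$ to $Q$, disjoint apart from $x$. This is a fan, but $Q$ may meet the paths $q_i$ before time $a$, so we may have to start the fan earlier.

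Each vertex of $Q$ is visited by some $q_i$ after time $a$. Hence no vertex at a constant time of our canonical sequence lies on $Q$. Call a constant time $b\in[|p|,a]$ \emph{good} if its vertex sends infinitely many paths to $Q$ that are disjoint apart from that vertex. Thus $a$ is good. Let $b$ be the least good time and $u$ its vertex.

Only finitely many $q_i[0,b]$ meet $Q$. Otherwise infinitely many of them would do so at the same time $n$. This time is not constant, so $|p|<n<b$. The last constant time before $n$ would then be good, contrary to the choice of $b$.

Choose $s$ so large that $q_{i(s)}[0,b]$ misses $Q$ and the reverse ray $Q'\subset Q$ ending in $w_{i(s)}$ misses $Z$. Let $q$ be $q_{i(s)}$, cut off at $w_{i(s)}$. Cut the paths that witness the goodness of $b$ at their first vertices on $Q$. Discard the finitely many that end outside $Q'$, or that meet $Z$ or $q[0,b]$ in a vertex other than $u$. The others form with $Q'$ the required fan.
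\end{proof}

A point $z\in(V\cup\{\infty\})^\omega$ will be called a \emph{template} if it has the following properties. First, $z(n)\in V$ for $n=0$ and for infinitely many other $n$, and these vertices are distinct. Second, let $a<b$ be consecutive such times. If $b=a+1$, then $z(a)z(b)$ is an edge. Otherwise $G$ contains a uniform bundle of paths of length $b-a$ from $z(a)$ to $z(b)$, and we call the interval $(a,b)$ a \emph{gap} of $z$. Write $A(z)=\{n:z(n)=\infty\}$.

A template need not describe a chain, because its bundles may run through its other vertices. The next lemma shows that this hardly matters.

\begin{lemma}\label{realize}
Suppose $G$ contains no subdivision of $T_\omega$, and let $z$ be a template. For all large $d$, there is a uniform chain in $G$ whose pattern differs from $A(z)-d$ by a finite set. If some ray agrees with $z$ outside $A(z)$, then this also holds for $d=0$.
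\end{lemma}

\begin{proof}
Fix a bundle for each gap. Call the gap \emph{bad} if all but finitely many paths of its bundle have a value of $z$ as an inner vertex.

Suppose there are infinitely many bad gaps, and let $X$ be the set of first vertices of their bundles. Given $x\in X$ and a finite set $Z\not\ni x$, choose $m$ such that $z(n)\notin Z\cup\{x\}$ for $n\ge m$. Some path in the bundle at $x$ has no inner vertex in $Z$ and has an inner vertex $z(n)$ with $n\ge m$. From $z(n)$ we can follow $z$ to another vertex of $X$, crossing each gap by a path that avoids $Z$. By Lemma~\ref{tree} this contradicts our hypothesis.

So there is a time $a$ after all bad gaps with $z(a)\in V$. In the bundles of the later gaps keep only the paths whose inner vertices are not values of $z$, and thin these bundles. This gives a uniform chain from $z(a)$ with pattern $A(z)-a$. For $d>a$, start instead at a vertex at distance $d-a$ from $z(a)$ in this chain. If a ray $R$ agrees with $z$ outside $A(z)$, make the interiors of the bundles avoid $R[0,a]$ too, and put $R[0,a]$ in front of the chain.
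\end{proof}

Our last lemma says that the rays of a tame set have only finitely many choices at each time, except where they run parallel to a uniform bundle.

\begin{lemma}\label{finite}
Let $\cR$ be tame, with closure $K$. Then every point of $K$ is a template. Moreover, there are finite sets $V_0,V_1,\ldots\subset V$ such that for each $R\in\cR$ some template $z$ agrees with $R$ outside $A(z)$ and satisfies $\{n:R(n)\notin V_n\}\subset A(z)$.
\end{lemma}

\begin{proof}
Let $z\in K$. By tameness, $z(n)\in V$ for $n=0$ and for infinitely many other $n$. Some ray agrees with $z$ at any two such times, so these vertices are distinct. If the two times are consecutive ones, the ray can be chosen to avoid any given finite set between them. This yields the required edges and bundles, so $z$ is a template.

We define the $V_n$ recursively, along with finite sets $\emptyset=E_0\subset E_1\subset\dots$ of vertices. Given $E_n$, assign to each $z\in K$ an open neighbourhood. If $z(n)\in V$, take $\{w:w(n)=z(n)\}$. If $n$ lies in the gap $(a,b)$ of $z$, take
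\[ \{w: w(a)=z(a),\ w(b)=z(b),\text{ and }w(m)\notin E_n\text{ for }a<m<b\}. \]
Select finitely many of these that cover $K$. Let $V_n$ consist of the vertices $z(n)$ from the selected neighbourhoods of the first kind. Obtain $E_{n+1}$ from $E_n$ by adding the vertices $z(a),z(b)$ from those of the second kind.

Let $R\in\cR$ and $N=\{n:R(n)\notin V_n\}$. For each $n\in N$, the ray $R$ lies in a neighbourhood of the second kind selected at step $n$. So there is an interval $I_n=(a_n,b_n)$ containing $n$ such that $R(a_n),R(b_n)\in E_{n+1}$, the ray avoids $E_n$ at all times in $I_n$, and a uniform bundle of paths of length $b_n-a_n$ leads from $R(a_n)$ to $R(b_n)$.

If $m<n$ are in $N$, then $R(a_m),R(b_m)\in E_n$, so neither $a_m$ nor $b_m$ lies in $I_n$. Hence either $I_n\subset I_m$ or $b_m\le a_n$. Keep those $I_n$ that are not contained in an earlier $I_m$. They cover $N$, and each ends no later than the next begins. Replacing the values of $R$ on these intervals by $\infty$ gives the desired template.
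\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
Each of (1), (2) and (3) suffices, by Propositions \ref{elastic}, \ref{patterns} and \ref{old}. Suppose $G$ contains none of them, and let $L$ be a labelling. By $(*)$ we may assume that $\lambda=|V|+\aleph_0$ is less than $\dd_\cS$, and in case (i) that $\lambda<\bb$.

By Lemma~\ref{tame}, the rays of $G$ are covered by at most $\lambda$ tame sets $\cR_\alpha$. Let $K_\alpha$ be the closure of $\cR_\alpha$, and let the sets $V_n^\alpha$ be given by Lemma~\ref{finite}. For each of the at most $\lambda$ tuples $\sigma=(\alpha_1,\dots,\alpha_k)$, let $g_\sigma(n)$ be the largest label on $\bigcup_iV_n^{\alpha_i}$. We need a function $f$ such that, for all $\sigma$ and all rays $R_i\in\cR_{\alpha_i}$, the set
\[ B=\bigcup_{i=1}^k\,[f\le L\circ R_i] \]
is not in $\cS$. Put $A=\bigcup_i\{n:R_i(n)\notin V_n^{\alpha_i}\}$. By Lemmas \ref{finite} and \ref{realize}, the set $A$ is almost contained in the union of the patterns of $k$ uniform chains in $G$. Therefore, whatever $f$ may be,
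\[ A\notin\cS\qquad\text{and}\qquad B\subset A\cup[f\le g_\sigma]. \]

In case (i), choose $f$ so that all the sets $[f\le g_\sigma]$ are finite. Then $B\subset^*A$, so $B\notin\cS$.

In cases (ii) and (iv), use $\lambda<\dd_\cS$ to choose $f$ so that no $[f\le g_\sigma]$ is in $\cS$. Then $B\notin\cS$, in the one case because $\cS$ is a coideal and in the other because $A$ is finite.

In case (iii), write $\cS=\bigcup_m\cC_m$ with compact sets $\cC_0\subset\cC_1\subset\cdots$. The supersets of the members of a compact family again form a compact family, so we may assume that each $\cC_m$ is closed under supersets. Fix $\sigma$ and $m$, and consider a point $(z_1,\dots,z_k)$ of $K_{\alpha_1}\times\dots\times K_{\alpha_k}$. The set $A'=\bigcup_iA(z_i)$ is not in $\cS$. For otherwise $A'-d\in\cS$ for all $d$, and Lemma~\ref{realize} would give (2).

Thus $A'\cup[0,m)\notin\cC_m$. As $\cC_m$ is closed, there is an $N$ with $A'\cup[0,m)\cup[N,\infty)\notin\cC_m$. The finite set $D=[m,N)\setminus A'$ therefore meets every member of $\cC_m$. On $D$ all the $z_i$ take values in $V$, so the tuples that agree with $(z_1,\dots,z_k)$ on $D$ form an open set. Finitely many such open sets cover the compact product. Hence there is a number $h_\sigma(m)$ with the following property: for any rays $R_i\in\cR_{\alpha_i}$ there is a set $D\subset[m,\infty)$ that meets every member of $\cC_m$, and on which all the functions $L\circ R_i$ are at most $h_\sigma(m)$.

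Since $\lambda<\dd$, some increasing $f$ exceeds each $h_\sigma$ infinitely often. If $f(m)>h_\sigma(m)$, then $B$ misses the corresponding set $D$, so $B\notin\cC_m$. This happens for infinitely many $m$, and so $B\notin\cS$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For $k\ge2$, apply Theorem~\ref{general}(iii) to the cofinite sets. For $k=1$, sufficiency is Proposition~\ref{old}, and for necessity we argue as in \cite{DSS}. Suppose $G$ contains none of the three subdigraphs, and let $L$ be a labelling. By $(*)$ we may assume $|V|<\dd$. Let $U$ be the vertex set of a maximal family of disjoint subdivisions of $T_\omega$, so that $|U|<\bb$.

Lemmas \ref{closure} and \ref{smallb} give an $f_1$ such that $f_1\not\le^*L\circ R$ for all rays meeting $U$ infinitely often. Lemma~\ref{smalld} gives an increasing $f_2$ such that $f_2\not\le^*L\circ R$ for all rays in $G-U$, and hence for all rays with a tail in $G-U$. So no ray satisfies $\max(f_1,f_2)\le^*L\circ R$.
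\end{proof}

\begin{proof}[Proof of Theorem \ref{meagre}]
Propositions \ref{old}, \ref{patterns} and \ref{density} show that (c) implies (a). Here we use that the cofinite filter, the filter $\{B:A\subset^*B\}$ for an infinite set $A$, and the filter $\mathcal D$ are all meagre by (T).

Assume (a), witnessed by $L$, and let $I_0,I_1,\dots$ be the intervals given by (T), in their natural order. For increasing $f$, define $f'(n)=f(\max I_{j+1})$ for $n\in I_j$. If $[f'\le L\circ R]$ meets $I_j$, then $M_R\ge f$ on $I_{j+1}$. So $[f'\le L\circ R]\in\cS$ implies $f\le^*M_R$, which proves (b).

Finally suppose (c) fails, and let $L$ be a labelling. By $(*)$ we may assume $|V|<\dd$. Let $U$ be the vertex set of a maximal family of disjoint elastic prototypes, so that $|U|<\bb$. Lemmas \ref{closure} and \ref{smallb} give an $f_1$ such that $f_1\not\le^*M_R$ for all rays meeting $U$ infinitely often.

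The digraph $G-U$ contains no elastic prototype, and its uniform chains have finite patterns. By Lemmas \ref{tame}--\ref{finite}, there are fewer than $\dd$ increasing functions $g_\alpha$ such that each ray $R$ in $G-U$ satisfies $L\circ R\le^*g_\alpha$ for some $\alpha$. Every ray with a tail in $G-U$ therefore satisfies $M_R\le g_\alpha+c$ for some $\alpha$ and some $c\in\omega$. Choose $f_2$ so that $f_2\not\le^*g_\alpha+c$ for all $\alpha$ and $c$. Then no ray satisfies $\max(f_1,f_2)\le^*M_R$, so (b) fails.
\end{proof}

Every bundle contains a uniform or an elastic bundle. Hence a chain with infinitely many links contains an elastic chain or a uniform chain with infinite pattern. Taking for $\cS$ the coideal of all infinite sets in Theorem~\ref{general}, we obtain the following. For graphs it is the theorem of \cite{DL}.

\begin{corollary}
A digraph is unbounded if and only if it contains a subdivision of $T_\omega$, a chain with infinitely many links, or $\bb$ disjoint rays. \qed
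\end{corollary}

When such chains are absent, the three theorems together decide every case.

\begin{corollary}
Let $G$ be a forest, or any digraph containing no chain with infinitely many links, and let $\cS$ be any semifilter. If $\cS$ is meagre, then $G$ is $(1,\cS)$-dominating if and only if it is dominating. If $k\ge2$ or $\cS$ is not meagre, then $G$ is $(k,\cS)$-dominating if and only if it contains a subdivision of $T_\omega$ or $\dd_\cS$ disjoint rays. \qed
\end{corollary}

In particular, the non-dominating subdivision of $T_\omega$ constructed in \cite[\S2]{DSS} is $(1,\cS)$-dominating exactly when $\cS$ is not meagre. The restriction on $k$ in Theorem~\ref{general} is thus needed for every meagre $\cS$.

Nor can assumptions (i)--(iv) simply be omitted if $\bb<\dd$. Let $\cS$ consist of the sets that contain almost all squares and also arbitrarily long intervals. A $(1,\cS)$-dominating family dominates on the squares, so $\dd_\cS=\dd$. Let $G$ consist of $\bb$ disjoint uniform chains whose pattern is the set of positive squares. Take an unbounded family $\{g_\xi:\xi<\bb\}$ of increasing functions, and label the $\xi$th chain injectively, with labels at least $g_\xi(n)$ at distance $n$ from its first vertex. For each $f$, some $[f\le g_\xi]$ contains arbitrarily long intervals, and the bundles of the $\xi$th chain take care of the squares. So $G$ is $(1,\cS)$-dominating.

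Yet $G$ satisfies none of (1)--(3), for any $k$. Within one of its chains any two rays meet and any two paths with the same ends have equal length, which excludes (1). Every pattern in $G$ lies in a translate of the squares, which excludes (2). And $G$ has only $\bb$ vertices, which excludes (3).

\end{document}
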